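\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Radial decay for the repulsive Coulomb potential]
{A short proof of pointwise decay for radial Schr\"odinger waves in a
repulsive Coulomb potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Black, Toprak, Vergara and Zou showed that the evolution generated by
$H=-\Delta+q/|x|$ on $\R^3$, $q>0$, maps radial $L^1$ data to $L^\infty$ with
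decay $|t|^{-3/2}$ for $|t|\ge1$. We give a short proof that uses no special
functions, asymptotic expansions or turning point analysis. The radial Green's
function is written exactly as a superposition of exponentials of WKB type,
each of which is estimated by one integration by parts and one change of
contour. The resulting bound,
$\|e^{itH}f\|_{L^\infty}\le\frac12|t|^{-3/2}\|f\|_{L^1}$, holds for every
$t\neq0$ and every $q>0$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main result}
The relative motion of two charges of the same sign is governed by the
Hamiltonian
\[
H=-\Delta+\frac{q}{|x|},\qquad q>0,
\]
which is nonnegative and self-adjoint on $H^2(\R^3)$ \cite[Theorem X.15]{RS}.
The potential decays too slowly to be treated as a perturbation at low
energies. Nevertheless, Black, Toprak, Vergara and Zou
\cite[Theorem 1.1]{BTVZ} proved that radial waves decay at the free rate
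$|t|^{-3/2}$ for $|t|\ge1$. The purpose of this paper is to give a simpler
proof of their theorem, in the following slightly stronger form.

\begin{theorem}\label{thm.main}
Let $q>0$. For every spherically symmetric $f\in L^1(\R^3)\cap L^2(\R^3)$,
\begin{equation}\label{eq.main}
\|e^{itH}f\|_{L^\infty(\R^3)}\le\frac{1}{2|t|^{3/2}}\,\|f\|_{L^1(\R^3)},
\qquad t\ne0.
\end{equation}
\end{theorem}

As usual, $e^{itH}$ and the estimate then extend by continuity to all radial
$f\in L^1$. The same proof covers the potentials $q|x|^{-\nu}$ with
$0<\nu\le2$, see Remark~\ref{rmk.general}.

\subsection{Prior work}
Estimates from $L^1$ to $L^\infty$ for rapidly decaying potentials are obtained
perturbatively, see for example \cite{JSS,GS}. For inverse square potentials
they follow from explicit formulas \cite{FFFP,KT}. For slowly decaying
repulsive potentials, Mizutani \cite{Miz} proved Strichartz estimates. On the
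attractive side, Hoshiya and Taira \cite{HT} treat Coulomb-like potentials on
the line by a WKB construction. Gao, Jia and Zhang \cite{GJZ} use Hostler's
formula for the Green's function to treat $q<0$ in $\R^3$, where the long-time
rate is only $|t|^{-1}$.

As far as we know, the proof in \cite{BTVZ} is the only earlier proof of the
repulsive estimate. It diagonalizes $H$ on radial functions by Whittaker
functions. These are approximated, along with two derivatives in the energy, in
a Bessel regime, two Airy regimes and two high energy regimes. Two connection
problems are then solved, and the propagator is estimated in six pieces. We use
no result of that paper.

Several of our tools are classical. Formula \eqref{eq.green} below is reduction
of order. In probability it expresses the decomposition of a diffusion path at
its minimum \cite{Wi,CFS}. Lemma~\ref{lem.logder} is a form of the excursion
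formula for the logarithmic derivative of a decaying solution, see \cite{PY}.
We include direct proofs of both. The integration by parts in
Section~\ref{sec.proof} is that of van der Corput's lemma
\cite[Ch.~VIII]{St}, and curves similar to our contour appear in Biane's work
on free convolution \cite{Bi}. The steps that we believe to be new are the
representation in Proposition~\ref{prop.rep} and the uniform estimate in
Proposition~\ref{prop.osc}.

\subsection{Overview of the proof}
For $\lambda>0$, let $\psi=\psi_\lambda$ be the positive decreasing solution of
\begin{equation}\label{eq.ode}
-\psi''+\frac qr\,\psi=-\lambda\psi,\qquad r>0,
\end{equation}
that is square integrable at infinity. It is unique up to a constant factor.
On radial functions, $r(H+\lambda)^{-1}r^{-1}$ has the kernel
\begin{equation}\label{eq.green}
\int_0^{r\wedge s}\frac{\psi(r)}{\psi(\rho)}\,\frac{\psi(s)}{\psi(\rho)}\,d\rho .
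\end{equation}
The leading WKB approximation to $\psi(r)/\psi(\rho)$ is
$\exp(-\int_\rho^r\sqrt{q/c+\lambda}\,dc)$. Its exponent is the integral of
$\sqrt{v+\lambda}$ against a positive measure in $v$ of mass $r-\rho$. Our first
step is to show that this form is \emph{exact}, for a different positive measure
of the same mass. After continuation in $z=-\lambda$, the integrand of
\eqref{eq.green} therefore becomes
\[
e^{-\Phi(z)},\qquad \Phi(z)=\int\sqrt{v-z}\,d\mu(v),\qquad
\mu\ge0\ \text{ of mass }\ a=r+s-2\rho .
\]

We never need to compute $\mu$. The second step shows that, whatever $\mu$ is,
the contribution of $e^{-\Phi}$ to the propagator at time one is at most an
absolute constant times $a$. Since
\begin{equation}\label{eq.mass}
\int_0^{r\wedge s}(r+s-2\rho)\,d\rho=rs,
\end{equation}
the half-line propagator is $O(rs)$, which is the required bound in $\R^3$. The
constant does not depend on $q$, so all other times follow by scaling.

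\subsection{Notation and conventions}
\begin{itemize}
\item Radial functions on $\R^3$ are identified with functions of $r=|x|$, and
$\cD$ is the space of radial functions in $C_c^\infty(\R^3\setminus\{0\})$.
\item $\la f,g\ra=\int_{\R^3}f\bar g\,dx$ and $r\wedge s=\min(r,s)$.
\item The complex energy is $z=\xi+i\eta$. Square roots are principal.
\item $(b_\theta)_{0\le\theta\le1}$ is the standard Brownian bridge in $\R^3$
from $0$ to $0$, and $\E$ is the corresponding expectation.
\end{itemize}

\subsection{Organization of the paper}
Section~\ref{sec.rep} establishes the representation of $\psi$.
Section~\ref{sec.proof} contains the oscillatory integral estimate and the proof
of Theorem~\ref{thm.main}. The Appendix, which is independent of both,
constructs $\psi$ and verifies \eqref{eq.green}.

\section{Eigenfunction representation: Negative energies}\label{sec.rep}

In this section we prove the following exact version of the WKB formula.

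\begin{prop}\label{prop.rep}
For $0<\rho<r$ there is a positive measure $\mu_{\rho,r}$ on $[0,\infty)$, of
total mass $r-\rho$, such that
\begin{equation}\label{eq.rep}
\frac{\psi_\lambda(r)}{\psi_\lambda(\rho)}
=\exp\Big(-\int\sqrt{v+\lambda}\,d\mu_{\rho,r}(v)\Big)
\qquad\text{for all }\lambda>0.
\end{equation}
In particular, $\int\sqrt v\,d\mu_{\rho,r}(v)<\infty$.
\end{prop}

The proof consists of two lemmas. The first uses the Feynman--Kac formula and
the second uses Bernstein's theorem. We also need two elementary integrals,
valid for $s,\lambda>0$:
\begin{equation}\label{eq.elem}
\frac{s}{\sqrt{4\pi}}\int_0^\infty e^{-\lambda\tau-\frac{s^2}{4\tau}}
\frac{d\tau}{\tau^{3/2}}=e^{-s\sqrt\lambda},
\qquad
\frac1{\sqrt{4\pi}}\int_0^\infty(1-e^{-\lambda\tau})\frac{d\tau}{\tau^{3/2}}
=\sqrt\lambda .
\end{equation}

\subsection{The logarithmic derivative}
Let $W\ge0$ be bounded and continuous on $\R^3$, and let
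$f\in C_c^\infty(\R^3)$. The Feynman--Kac formula \cite[\S6]{Si} states that
$e^{-\tau(-\Delta+W)}f(x)$ equals
\begin{equation}\label{eq.FK}
\int_{\R^3}\frac{e^{-\frac{|x-y|^2}{4\tau}}}{(4\pi\tau)^{3/2}}\;
\E\exp\Big(-\tau\int_0^1W\big((1-\theta)x+\theta y+\sqrt{2\tau}\,b_\theta\big)
\,d\theta\Big)\,f(y)\,dy .
\end{equation}
This expression is continuous in $x$ and bounded by $\|f\|_{L^\infty}$. Its
Laplace transform in $\tau$ is therefore the continuous representative of
$(-\Delta+W+\lambda)^{-1}f$.

We will take $W(x)=q/(c+|x|)$ with $c>0$. For $\tau>0$, $s\ge0$ and a unit
vector $\omega$, set
\[
N_c(\tau,s)=\E\exp\Big(-\int_0^1
\frac{q\tau\,d\theta}{c+|\theta s\omega+\sqrt{2\tau}\,b_\theta|}\Big),
\qquad N_c(\tau)=N_c(\tau,0).
\]
By rotation invariance of the bridge, this does not depend on $\omega$. It is
continuous in $(c,\tau,s)$, and
\begin{equation}\label{eq.Nbound}
0\le1-N_c(\tau,s)\le q\tau/c .
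\end{equation}

\begin{lemma}\label{lem.logder}
For all $c,\lambda>0$,
\begin{equation}\label{eq.logder}
-\frac{\psi_\lambda'(c)}{\psi_\lambda(c)}
=\sqrt\lambda+\frac1{\sqrt{4\pi}}\int_0^\infty e^{-\lambda\tau}
\big(1-N_c(\tau)\big)\frac{d\tau}{\tau^{3/2}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $f\in\cD$ and $U=(-\Delta+W+\lambda)^{-1}f$. We compute $U(0)$ in two ways.
Dividing \eqref{eq.resolvent} by $r$ and letting $r\to0$ gives
\[
U(0)=\int_0^\infty\frac{\psi(c+s)}{\psi(c)}\,sf(s)\,ds .
\]
The Laplace transform of \eqref{eq.FK} at $x=0$ gives, in polar coordinates,
\[
U(0)=\int_0^\infty\Big[\frac{s}{\sqrt{4\pi}}\int_0^\infty
e^{-\lambda\tau-\frac{s^2}{4\tau}}N_c(\tau,s)\frac{d\tau}{\tau^{3/2}}\Big]
sf(s)\,ds .
\]
The bracket is continuous in $s>0$ and $f$ is arbitrary, so the bracket equals
$\psi(c+s)/\psi(c)$. Subtracting this identity from the first one in
\eqref{eq.elem}, we find
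\[
\frac1s\Big(e^{-s\sqrt\lambda}-\frac{\psi(c+s)}{\psi(c)}\Big)
=\frac1{\sqrt{4\pi}}\int_0^\infty e^{-\lambda\tau-\frac{s^2}{4\tau}}
\big(1-N_c(\tau,s)\big)\frac{d\tau}{\tau^{3/2}} .
\]
Now let $s\to0$. Dominated convergence applies because of \eqref{eq.Nbound}.
\end{proof}

\subsection{Complete monotonicity}
A smooth function $F$ on $(0,\infty)$ is \emph{completely monotone} if
$(-1)^nF^{(n)}\ge0$ for all $n\ge0$. We use three standard facts.
\begin{enumerate}
\item[(i)] (Bernstein's theorem.) $F$ is completely monotone if and only if
$F(\tau)=\int e^{-v\tau}d\mu(v)$ for a positive measure $\mu$ on $[0,\infty)$.
The mass of $\mu$ is $F(0+)$.
\item[(ii)] If $F$ is completely monotone and $B>0$ has a completely monotone
derivative, then $F\circ B$ is completely monotone.
\item[(iii)] The integral of a uniformly bounded measurable family of completely
monotone functions against a finite positive measure is completely monotone.
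\end{enumerate}
For (i) and (ii) see \cite[\S XIII.4]{Fe}. Fact (iii) follows by differentiating
under the integral, since (i) gives $|F^{(n)}(\tau)|\le n!\,\tau^{-n}\sup F$.

\begin{lemma}\label{lem.cm}
For each $c>0$, the function $\tau\mapsto N_c(\tau)$ is completely monotone.
\end{lemma}

\begin{proof}
For $p\ge0$ we have
\begin{equation}\label{eq.key}
\frac{d}{d\tau}\,\frac{\tau}{c+p\sqrt\tau}
=\frac1{2(c+p\sqrt\tau)}+\frac{c}{2(c+p\sqrt\tau)^2}.
\end{equation}
The right-hand side is at most $1/c$, and it is completely monotone by (ii) with
inner function $\sqrt\tau$. Hence, by (iii), for each path of the bridge the
positive function
\[
B(\tau)=\int_0^1\frac{q\tau\,d\theta}{c+\sqrt2\,|b_\theta|\sqrt\tau}
\]
has a completely monotone derivative. Then $e^{-B}$ is completely monotone by
(ii), and so is $N_c=\E\,e^{-B}$ by (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.rep}]
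By Lemma~\ref{lem.cm} and (iii), the function $\int_\rho^rN_c(\tau)\,dc$ is
completely monotone. By \eqref{eq.Nbound} it tends to $r-\rho$ as $\tau\to0$.
So it equals $\int e^{-v\tau}d\mu_{\rho,r}(v)$ for a positive measure
$\mu_{\rho,r}$ of mass $r-\rho$. Integrating \eqref{eq.logder} over
$\rho<c<r$ and using Tonelli's theorem, we obtain
\[
\log\frac{\psi_\lambda(\rho)}{\psi_\lambda(r)}
=\int\Big[\sqrt\lambda+\frac1{\sqrt{4\pi}}\int_0^\infty
e^{-\lambda\tau}(1-e^{-v\tau})\frac{d\tau}{\tau^{3/2}}\Big]d\mu_{\rho,r}(v).
\]
The bracket equals $\sqrt{v+\lambda}$ by the second identity in
\eqref{eq.elem}.
\end{proof}

For $0<\rho<r\wedge s$ and $z\in\C\setminus[0,\infty)$, we may now define
\begin{equation}\label{eq.Phi}
\Phi_{\rho,r,s}(z)=\int\sqrt{v-z}\;d(\mu_{\rho,r}+\mu_{\rho,s})(v).
\end{equation}
This function is holomorphic in $z$ and has positive real part.

\begin{cor}\label{cor.res}
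For $f,g\in\cD$ and $z\in\C\setminus[0,\infty)$,
\begin{equation}\label{eq.res}
\la(H-z)^{-1}f,g\ra=4\pi\int_0^\infty\!\!\int_0^\infty\!\!\int_0^{r\wedge s}
e^{-\Phi_{\rho,r,s}(z)}\,rs\,f(s)\overline{g(r)}\,d\rho\,ds\,dr .
\end{equation}
\end{cor}

\begin{proof}
For $z<0$, combine \eqref{eq.resolvent} for $c=0$ with \eqref{eq.rep}. The
holomorphic functions $e^{-\Phi_{\rho,r,s}}$ are bounded by $1$. They depend
continuously on $(\rho,r,s)$ for $z<0$ by \eqref{eq.rep}, and hence for every
$z$ by Vitali's theorem. Thus both sides of \eqref{eq.res} are holomorphic on
$\C\setminus[0,\infty)$, and they agree there.
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}\label{sec.proof}

The theorem follows from Corollary~\ref{cor.res} and the next estimate, in
which the potential no longer appears.

\begin{prop}\label{prop.osc}
Let $\mu$ be a positive measure on $[0,\infty)$ of mass $a\in(0,\infty)$, with
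$\int\sqrt v\,d\mu<\infty$. Put
\[
\Phi(z)=\int\sqrt{v-z}\,d\mu(v),\qquad
J_R=\int_{-R+i}^{R+i}e^{-iz}\,\partial_z\big(e^{-\Phi(z)}\big)\,dz .
\]
Then $|J_R|\le C(1+a)^5$ for all $R>0$, with $C$ absolute. Moreover,
$J=\lim_{R\to\infty}J_R$ exists and
\[
|J|\le12\,e\,a .
\]
\end{prop}

\subsection{Reduction to Proposition~\ref{prop.osc}}
For real $E$, closing the contour downwards gives
\[
e^{-iE}=-\frac1{2\pi}\int_{\R+i}\frac{e^{-iz}}{(E-z)^2}\,dz .
\]
The integral of the absolute value of the integrand is $\pi e$ for every $E$.
So for $f,g\in\cD$, the spectral theorem and Fubini's theorem yield
\[
\la e^{-iH}f,g\ra=-\frac1{2\pi}\lim_{R\to\infty}\int_{-R+i}^{R+i}
e^{-iz}\,\partial_z\la(H-z)^{-1}f,g\ra\,dz .
\]
Insert \eqref{eq.res}. Its integrand is bounded and $(\rho,r,s)$ ranges over a
bounded set, so the derivative and the finite $z$-integral may be taken inside.
The first bound of Proposition~\ref{prop.osc} allows us to take the limit inside
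as well. The measure in \eqref{eq.Phi} has mass $r+s-2\rho$, so the second
bound and \eqref{eq.mass} give
\begin{align*}
|\la e^{-iH}f,g\ra|
&\le24e\int_0^\infty\!\!\int_0^\infty
\Big[\int_0^{r\wedge s}(r+s-2\rho)\,d\rho\Big]rs\,|f(s)||g(r)|\,ds\,dr\\
&=\frac{24e}{(4\pi)^2}\,\|f\|_{L^1}\|g\|_{L^1}
\le\frac12\,\|f\|_{L^1}\|g\|_{L^1}.
\end{align*}
By density this holds for all radial $f,g\in L^1\cap L^2$. Since $e^{-iH}f$ is
radial, we conclude that $\|e^{-iH}f\|_{L^\infty}\le\frac12\|f\|_{L^1}$ for
every $q>0$.

Write $H_q$ to show the dependence on the charge. For $t>0$ and
$f_t(x)=f(\sqrt t\,x)$, we have
\[
(e^{-itH_q}f)(\sqrt t\,x)=(e^{-iH_{q\sqrt t}}f_t)(x),\qquad
\|f_t\|_{L^1}=t^{-3/2}\|f\|_{L^1}.
\]
This proves \eqref{eq.main} for one sign of time, and complex conjugation gives
the other. It remains to prove Proposition~\ref{prop.osc}.

\subsection{Estimation of $J$}
For $z=\xi+i\eta$ with $\eta>0$, set
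\[
S(z)=-iz-\Phi(z),\qquad u=\Re S,\qquad
D(z)=\frac14\int|v-z|^{-3/2}\,d\mu(v).
\]
Then $|S''|\le D$ and $S'=u_\xi-iu_\eta$.

\begin{lemma}\label{lem.ineq}
In the upper half-plane,
\[
\textup{(a)}\ \ u_\xi\ge\eta D>0,\qquad
\textup{(b)}\ \ \eta\,u_\eta\ge u,\qquad
\textup{(c)}\ \ D\ge\frac1{4a^2}\ \text{ wherever }\ |S'|\le\frac12 .
\]
\end{lemma}

\begin{proof}
Write $\sqrt{v-z}=\beta-i\alpha$. Then $\alpha,\beta>0$, $2\alpha\beta=\eta$ and
$\alpha^2\le\alpha^2+\beta^2=|v-z|$. Moreover,
\[
u=\eta-\int\beta\,d\mu,\qquad
S'=-i+\frac12\int\frac{\beta+i\alpha}{|v-z|}\,d\mu .
\]
Claims (a) and (b) follow:
\[
u_\xi=\frac\eta4\int\frac{d\mu}{\alpha|v-z|}\ge\eta D,\qquad
\eta\,u_\eta=\eta-\int\frac{\alpha^2}{|v-z|}\,\beta\,d\mu\ge u .
\]
If $|S'|\le\frac12$, then $|\Phi'|=|S'+i|\ge\frac12$. By H\"older's inequality,
\[
1\le2|\Phi'|\le\int|v-z|^{-1/2}\,d\mu\le a^{2/3}(4D)^{1/3},
\]
which is (c).
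\end{proof}

We record one more bound. If $\Gamma$ is the graph over $\R$ of a nonincreasing
$C^1$ function with values in $[1,\infty)$, then $|dz|\le|d\xi|+|d\eta|$ gives
\begin{equation}\label{eq.Dint}
\int_\Gamma D\,|dz|\le\frac14\int\Big[\int_\R\min(1,|\xi-v|^{-3/2})\,d\xi
+\int_1^\infty\eta^{-3/2}\,d\eta\Big]d\mu(v)=2a .
\end{equation}
Our contour will be the curve on which $|e^S|=e$.

\begin{lemma}\label{lem.curve}
The level set $\Gamma=\{u=1\}$ is the graph $\eta=\gamma(\xi)$ of a smooth,
strictly decreasing function $\gamma:\R\to(1,\infty)$, and $u<1$ below it.
Furthermore,
\[
\int_\Gamma\frac{|S''|}{|S'|^2}\,|dz|\le12a .
\]
\end{lemma}

\begin{proof}
Fix $\xi$. We have $u<\eta$, and $u=\eta-O(\sqrt\eta)\to\infty$ as
$\eta\to\infty$. By (b), $u_\eta>0$ wherever $u>0$. Hence $u=1$ at exactly one
height $\gamma(\xi)>1$, and $u<1$ below that height. By the implicit function
theorem and (a), $\gamma$ is smooth and $\gamma'=-u_\xi/u_\eta<0$.

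By \eqref{eq.Dint}, the part of $\Gamma$ where $|S'|>\frac12$ contributes at most
$8a$. On the remaining part, Lemma~\ref{lem.ineq} gives
\[
\eta|S'|\ge\eta\,u_\eta\ge1
\qquad\text{and}\qquad
\eta|S'|\ge\eta\,u_\xi\ge\eta^2D\ge\frac{\eta^2}{4a^2}.
\]
Parametrize $\Gamma$ by $\eta$, so that $|dz|=|S'|\,|d\eta|/u_\xi$. Using (a)
once more, we have on this part
\[
\frac{|S''|}{|S'|^2}\,|dz|\le\frac{D}{u_\xi|S'|}\,|d\eta|
\le\frac{|d\eta|}{\eta|S'|}\le\min\Big(1,\frac{4a^2}{\eta^2}\Big)|d\eta| .
\]
The integral of the last expression over $0<\eta<\infty$ is $4a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.osc}]
By (a), $S'$ has no zeros in the upper half-plane. Since $-\Phi'=S'+i$,
\begin{equation}\label{eq.ibp}
e^{-iz}\,\partial_z\big(e^{-\Phi}\big)=(S'+i)e^S
=-\Big(\frac{\Phi'}{S'}\,e^S\Big)'+i\,\frac{S''}{(S')^2}\,e^S .
\end{equation}
In the region $1\le\eta\le\gamma(\xi)$, Lemma~\ref{lem.curve}, (a) and (c) give
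\begin{equation}\label{eq.region}
|e^S|\le e,\qquad |S'|\ge\min\Big(\frac12,\frac1{4a^2}\Big).
\end{equation}
On the line $\eta=1$ we have $|\Phi'|\le a/2$, and $\Phi'\to0$ as
$|\xi|\to\infty$ by dominated convergence. Integrate \eqref{eq.ibp} from $-R+i$
to $R+i$, and use \eqref{eq.region} together with \eqref{eq.Dint} for this line.
This shows that $|J_R|\le C(1+a)^5$ and that $J_R$ converges to
\[
J=i\int_{\R+i}\frac{S''}{(S')^2}\,e^S\,dz .
\]

Now move the contour up to the level curve $\Gamma$. By \eqref{eq.region}, the
vertical sides $\xi=\pm R$ contribute at most a constant depending on $a$ times
$\int_1^\infty D(\pm R+i\eta)\,d\eta$. This tends to zero as $R\to\infty$ by
dominated convergence, since $|v-z|^{-3/2}\le\eta^{-3/2}$. Therefore, by
Lemma~\ref{lem.curve},
\[
|J|\le e\int_\Gamma\frac{|S''|}{|S'|^2}\,|dz|\le12\,e\,a .
\]
This proves the proposition, and with it Theorem~\ref{thm.main}.
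\end{proof}

\begin{rmk}\label{rmk.general}
Estimate \eqref{eq.main} holds, with the same constant, for the form sum
$-\Delta+V(|x|)$ whenever $V$ is a finite sum of terms $qr^{-\nu}$ with $q>0$
and $0<\nu\le2$. This class is invariant under scaling, and only three lines of
the proof change. The upper bound in \eqref{eq.Nbound} becomes $\tau V(c)$.
Identity \eqref{eq.key} becomes
\[
\frac{d}{d\tau}\,\frac{\tau}{(c+p\sqrt\tau)^\nu}
=\frac{1-\nu/2}{(c+p\sqrt\tau)^{\nu}}+\frac{c\,\nu/2}{(c+p\sqrt\tau)^{\nu+1}},
\]
which is again completely monotone and is at most $c^{-\nu}$. Finally, in
Lemma~\ref{lem.green} with $c=0$, the limit $rU(r)\to0$ follows from the bound
$|U(r)|\le(4\pi r)^{-1/2}\|\nabla U\|_{L^2}$ for radial $U\in H^1(\R^3)$.
\end{rmk}

\appendix

\section{Kernel of the radial resolvent}

Fix $\lambda>0$. To construct $\psi$, let $\varphi$ solve \eqref{eq.ode} with
$\varphi(1)=1$ and $\varphi'(1)=0$. Since $\varphi''=(q/r+\lambda)\varphi$, this
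solution is convex on $(0,\infty)$, increasing on $[1,\infty)$, and at least
$1+\lambda(r-1)^2/2$. Hence
\[
\psi(r)=\varphi(r)\int_r^\infty\varphi(s)^{-2}\,ds
\]
is a positive solution, and $\psi(r)\le\int_r^\infty\varphi(s)^{-1}ds=O(1/r)$
for $r\ge1$. Being convex and tending to zero, $\psi$ is decreasing. It is
square integrable at infinity while $\varphi$ is not, so every solution that is
square integrable at infinity is a multiple of $\psi$.

\begin{lemma}\label{lem.green}
Let $c\ge0$, $f\in\cD$ and
$U=\big(-\Delta+\frac{q}{c+|x|}+\lambda\big)^{-1}f$. Then $U$ is radial and
continuous on $\R^3$, and for $r>0$,
\begin{equation}\label{eq.resolvent}
rU(r)=\int_0^\infty\Big[\int_0^{r\wedge s}
\frac{\psi(c+r)\,\psi(c+s)}{\psi(c+\rho)^2}\,d\rho\Big]\,sf(s)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
The operator commutes with rotations and has domain $H^2(\R^3)$, so $U$ is
radial, bounded and continuous. Thus $h(r)=rU(r)$ lies in $L^2(0,\infty)$, tends
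to zero as $r\to0$, and solves
\[
-h''+\Big(\frac q{c+r}+\lambda\Big)h=rf,\qquad r>0 .
\]
Let $\psi_c(r)=\psi(c+r)$. Then $(\psi_ch'-\psi_c'h)'=-\psi_c\,rf$. To the right
of the support of $f$, the function $h$ is a multiple of $\psi_c$, so this
Wronskian vanishes there. Consequently,
\[
\Big(\frac h{\psi_c}\Big)'(\rho)
=\frac1{\psi_c(\rho)^2}\int_\rho^\infty\psi_c(s)\,sf(s)\,ds .
\]
Since $\psi_c$ is positive and decreasing, $h/\psi_c$ tends to zero at the
origin. Integrating over $0<\rho<r$ and exchanging the two integrals gives
\eqref{eq.resolvent}.
\end{proof}

\end{document}
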